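\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Criterion of basis property for Dirac-type operators\\ and damped wave equations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

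\begin{document}
\maketitle

\begin{abstract}
We study expansions in the root vectors of the Dirac-type operator $D+i(v-\gamma(\theta))$ and of the generator of the damped wave equation
$$u_{tt}-\Delta u+2v(x)u_t=0$$
on a closed manifold of dimension $d\ge2$. For smooth coefficients and negative curvature we show that the root vectors \emph{form a Riesz basis if and only if} $v$ is constant and the one-form $\theta$ is exact. In every other case the norms of the spectral projections for the discs $|\lambda|\le r$ tend to infinity, so that no choice of parentheses makes the expansions, ordered by frequency, converge. The same dichotomy holds for damped waves on flat tori and for the rectangular membrane.

These criteria follow from a necessary condition on the integrals of the damping along geodesics. As an application we determine the manifolds to which the one-dimensional theory extends: the wave generator has a Riesz basis with bounded blocks for every continuous damping if and only if all geodesics are closed.
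\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$, and let $\mathcal E$ be a Hermitian bundle over $M$. Consider in $\fH=L^2(M;\mathcal E)$ the operator
\begin{equation}\label{dirac}
L=D+i\bigl(v-\gamma(\theta)\bigr),\qquad \dom L=H^1(M;\mathcal E).
\end{equation}
Here $D$ is a self-adjoint first order differential operator with smooth coefficients whose principal symbol satisfies $\gamma(\xi)^2=|\xi|^2$. The real function $v$ and the real one-form $\theta$ describe the imaginary parts of the electric and magnetic potentials. Self-adjoint terms of order zero are included in $D$.

Along with \eqref{dirac} we consider the damped wave equation $u_{tt}-\Delta u+2vu_t=0$. Its solutions are given by the group $e^{itL}$, where
\begin{equation}\label{wave}
L\binom{u_0}{u_1}=-i\binom{u_1}{\Delta u_0-2vu_1}\quad\text{in}\quad \fH=H^1(M)\times L^2(M).
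\end{equation}
We also allow $M$ in \eqref{wave} to be replaced by a box $\Omega=\prod_{j=1}^d(0,l_j)$ with the Dirichlet condition; then $\fH=H^1_0(\Omega)\times L^2(\Omega)$. For \eqref{wave} we put $\theta=0$. The coefficients $v,\theta$ are always at least continuous. In all these cases $L$ has compact resolvent, its spectrum lies in a horizontal strip, and its root vectors are complete by Keldysh's theorem \cite{GK}. The question is whether they form a basis.

In dimension one the answer is positive. For Dirac operators with regular boundary conditions the Riesz basis property with parentheses was proved by P.~Djakov and B.~Mityagin \cite{DM} for square integrable potentials. Summable potentials were treated by A.M.~Savchuk and A.A.~Shkalikov \cite{SS} and by A.A.~Lunyov and M.M.~Malamud \cite{LM}. For strictly regular conditions no parentheses are needed. For the damped string, S.~Cox and E.~Zuazua \cite{CZ} obtained a Riesz basis and used it to identify the decay rate of the energy. Only the stronger Bari property is rigid: Lunyov \cite{Lun} showed that, for $L^2$ potentials and strictly regular conditions, it holds exactly when the unperturbed operator is self-adjoint.

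Much less is known for $d\ge2$. The abstract theorems on bases with parentheses \cite{Mar} cover bounded perturbations of first order operators only when $d=1$. M.~Asch and G.~Lebeau \cite{AL} and M.~Hitrik \cite{Hit} pointed out that the basis property may fail in higher dimensions. Lebeau \cite{Leb} gave an example with a spectral gap but without uniform decay, which rules out a Riesz basis of eigenvectors for that particular damping. The distribution of the eigenvalues was studied by J.~Sj\"ostrand \cite{Sj} and N.~Anantharaman \cite{An}. On the positive side, Hitrik \cite{Hit} expanded the propagator in clusters of eigenvalues on Zoll manifolds with smooth damping, and B.~Mityagin and P.~Siegl \cite{MS} proved the Riesz property for Schr\"odinger operators with complex potentials on spheres. We know of no earlier result that decides, for a given manifold of dimension $d\ge2$, which dampings produce a basis.

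By a \emph{system of root vectors} we mean a union of bases of the root subspaces. We need two further notions.

\begin{definition}\label{def}
\textbf{(i)} A \textbf{cut-off at level $r$} is a sum $P_r$ of the Riesz projections of $L$ over a finite set of eigenvalues that contains all eigenvalues with $0\le\Re\lambda\le r-1$ and none with $\Re\lambda>r$.

\textbf{(ii)} The operator $L$ has a \textbf{Riesz basis with bounded blocks} if, for some equivalent inner product, $\fH$ is the orthogonal sum of finite-dimensional invariant subspaces $\fH_j\subset\dom L$, and
$$b:=\sup_j\|(L-s_j)|_{\fH_j}\|<\infty\quad\text{for some } s_j\in\bR.$$
\end{definition}

If the eigenvalues are ordered by $|\lambda|$ or by $|\Re\lambda|$, then the partial sums of the spectral expansion are cut-offs from some point on. Our main result shows that in higher dimensions even the weakest basis property for this order is rigid.

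\begin{theorem}\label{main}
Let $v$ and $\theta$ be smooth, and assume one of the following:
\begin{itemize}
\item[(A)] the geodesic flow of $M$ is Anosov (for example, $M$ has negative sectional curvature), and $L$ is given by \eqref{dirac} or \eqref{wave};
\item[(B)] $M$ is a flat torus, $\theta=0$, and $L$ is given by \eqref{dirac} or \eqref{wave};
\item[(C)] $L$ is the operator \eqref{wave} in a box $\Omega$, and $v\in C^\infty(\overline\Omega)$.
\end{itemize}
Then the following statements are equivalent:
\begin{itemize}
\item[(i)] some system of root vectors of $L$ is a Riesz basis;
\item[(ii)] $L$ has a Riesz basis with bounded blocks;
\item[(iii)] some sequence of cut-offs $P_{r_k}$, $r_k\to\infty$, is bounded in norm;
\item[(iv)] $v$ is constant and $\theta$ is exact.
\end{itemize}
\end{theorem}

Recall that a Bari basis is a Riesz basis quadratically close to an orthonormal one.

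\begin{corollary}\label{cor}
Let the assumptions of Theorem~\ref{main} hold.

\textbf{(i)} If $v$ is not constant or $\theta$ is not exact, then $\|P_r\|\to\infty$ as $r\to\infty$ for any choice of cut-offs. For every sequence $r_k\to\infty$ the partial sums $P_{r_k}f$ are unbounded for a residual set of $f\in\fH$.

\textbf{(ii)} Some system of root vectors of the operator \eqref{dirac} is a Bari basis if and only if $v$ is constant and $\theta=0$, that is, if and only if $L-ic$ is self-adjoint for some $c\in\bR$.
\end{corollary}

The second result identifies the geometric feature on which the one-dimensional theory rests.

\begin{theorem}\label{zoll}
Let $L$ be the operator \eqref{wave} on $M$.

\textbf{(i)} If all geodesics of $M$ are closed, then $L$ has a Riesz basis with bounded blocks for every $v\in C(M;\bR)$. The blocks are the sums of the root subspaces over consecutive vertical strips of equal width.

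\textbf{(ii)} If $M$ has a non-closed geodesic, then the set of $v$ for which $L$ has a Riesz basis with bounded blocks is meagre in $C(M;\bR)$.
\end{theorem}

\section{Definitions and formulations of the main results}

Let $\Sigma=SM$ be the unit tangent bundle, $\mu$ the Liouville probability measure, $\phi_t$ the geodesic flow and $X$ its generator. We write $\|f\|_2$ for the norm in $L^2(\Sigma,\mu)$.

In the case of a box we take for $M$ the torus $\bR^d/\prod_j2l_j\mathbb Z$, on which the group $\Gamma$ of coordinate reflections acts. We extend $v$ evenly, identify $\fH$ with the space of pairs that are odd in each variable, and put $\Sigma=SM/\Gamma$. Functions on $\Sigma$ are then $\Gamma$-invariant functions on $SM$.

For $\rho=(x,\eta)\in\Sigma$ and $t\in\bR$ set
\begin{gather*}
a(\rho)=v(x)+\theta_x(\eta),\qquad S_t(\rho)=\int_0^ta(\phi_s\rho)\,ds,\\
\beta_\rho(t)=\sup_{s\in\bR}S_t(\phi_s\rho),\qquad
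\omega_\rho(t)=\beta_\rho(t)+\beta_\rho(-t)=\sup_sS_t(\phi_s\rho)-\inf_sS_t(\phi_s\rho).
\end{gather*}
Thus $\omega_\rho(t)$ measures how unequally different segments of length $t$ of one geodesic are damped. The negative parts of Theorems~\ref{main} and~\ref{zoll} come from the following statement.

\begin{theorem}\label{dyn}
Let $v,\theta$ be continuous, let $L$ be any of the operators above, and assume one of the following:
\begin{itemize}
\item[(H1)] $L$ has a Riesz basis with bounded blocks;
\item[(H2)] some sequence of cut-offs $P_{r_k}$, $r_k\to\infty$, is bounded, and the flow $\phi_t$ is ergodic with respect to $\mu$;
\item[(H3)] some such sequence is bounded, and there is $c\in\bR$ such that $\sup_t|S_t(\rho)-ct|<\infty$ for almost every $\rho$.
\end{itemize}
Then
\begin{equation}\label{BD}
\sup_{\rho\in\Sigma}\int_0^\infty\frac{\omega_\rho(t)}{1+t^2}\,dt<\infty .
\end{equation}
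\end{theorem}

Condition \eqref{BD} is a uniform version of the Beurling--Domar non-quasianalyticity condition \cite{Dom}. In the work of Yu.I.~Lyubich and V.I.~Matsaev \cite{LyM} a condition of this kind on the growth of a group guarantees that spectral subspaces exist. Here it appears as a necessary condition.

\begin{remark}\label{jordan}
A Riesz basis of root vectors whose Jordan chains have length at most $m$ gives a Riesz basis with bounded blocks. Indeed, on the root subspace of $\lambda$ the function $e^{it(L-\lambda)}$ is a polynomial in $t$ of degree less than $m$. It is bounded on $[0,1]$ uniformly in $\lambda$, hence so is its derivative at $t=0$.
\end{remark}

Let us outline the proof of Theorem~\ref{dyn}. Using normalized traces, we attach to the family $e^{it(L-r)}P_r$, $r\to\infty$, a function $k(t)$ for each geodesic. Since $P_r$ commutes with the group, the propagation over time $t$ can be evaluated on any segment of that geodesic. This gives $|k(t)|\le Ce^{-\beta_\rho(t)}$. On the other hand, the position of the eigenvalues forces the spectrum of $k$ to lie on a half-line, and a non-zero function of this kind cannot be too small. In the second step we use the averaging by conjugation of Sj\"ostrand \cite{Sj}.

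We make no claim about unbounded blocks that ignore the frequency, about cut-offs outside (H2) and (H3), or about domains other than boxes.

\section{Symbols and the evolution group}

Put $\Lambda=(1-\Delta)^{1/2}$. The isomorphism $(u_0,u_1)\mapsto2^{-1/2}(u_1+i\Lambda u_0,\,u_1-i\Lambda u_0)$ onto $L^2\oplus L^2$ transforms the operator \eqref{wave} into $D+V$, where
$$
D=\begin{pmatrix}\Lambda&0\\0&-\Lambda\end{pmatrix},\qquad V=iv\begin{pmatrix}1&1\\1&1\end{pmatrix}+\text{compact}.
$$
So in all cases we may write $L=D+V$, with $D$ self-adjoint and $V$ bounded. The group $U(t)=e^{itL}$ satisfies $\|U(t)\|\le e^{\|V\||t|}$. Let $E(\cdot)$ be the spectral measure of $D$, and put $E_+=E[0,\infty)$, $E_-=I-E_+$. We write $A\equiv B$ if $A-B$ is compact.

For $f\in C^\infty(\Sigma)$ let $A_f$ be a classical pseudodifferential operator of order zero with the scalar principal symbol $f(x,\xi^\sharp/|\xi|)$. In the case of a box we average it over $\Gamma$. Put $\check f(x,\eta)=f(x,-\eta)$ and
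\begin{equation}\label{Op}
\Op(f)=E_+A_{\check f}E_++E_-A_fE_- .
\end{equation}
By the pseudodifferential calculus \cite{Tay}, this map extends to a unital $*$-homomorphism from $C(\Sigma)$ to the Calkin algebra. For $f\in C(\Sigma)$ we denote by $\Op(f)$ \emph{any} bounded operator in the corresponding class. In particular, every compact operator is a choice of $\Op(0)$. One can always achieve $\|\Op(f)\|\le2\|f\|_\infty$.

The following facts are known; we indicate their sources. The symbol $\fS_p$ denotes the Schatten class.

\begin{proposition}\label{facts}
\textbf{(i)} $e^{-itD}\Op(f)e^{itD}\equiv\Op(f\circ\phi_t)$. For smooth $f$ the operator \eqref{Op} is bounded on $\dom D$, and $i[\Op(f),D]\equiv\Op(Xf)$.

\textbf{(ii)} $E_+VE_++E_-VE_-\equiv i\Op(a)$.

\textbf{(iii)} There are $\ell,c_0,C_0>0$ such that $\operatorname{rank}E[s,s+1)\le C_0(1+|s|)^{d-1}$ for $s\in\bR$ and, for every $f\in C(\Sigma)$, as $r\to+\infty$,
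\begin{equation}\label{weyl}
c_0\|f\|_2^2-o(1)\le r^{1-d}\|\Op(f)E[r,r+\ell)\|_{\fS_2}^2\le C_0\|f\|_2^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{(i)} Both $|D|$ and $A_f$ have scalar principal symbols. Hence $i[|D|,A_f]$ has order zero and principal symbol $Xf$. Since $X\check f=-(Xf)\check{\ }$, this gives the commutator formula. Integration in $t$ gives the first relation, which is Egorov's theorem; see \cite{Tay,JS}.

\textbf{(ii)} For \eqref{wave} this is clear. For \eqref{dirac} the operators $E_\pm$ have the principal symbols $\pi_\pm=\frac12(1\pm\gamma(\xi)/|\xi|)$, and $\pi_\pm\gamma(\theta)\pi_\pm=\pm\theta(\xi^\sharp/|\xi|)\pi_\pm$. Continuous coefficients are handled by uniform approximation.

\textbf{(iii)} Let $De_j=\sigma_je_j$ with an orthonormal basis $\{e_j\}$, and let $f$ be smooth. On a closed manifold the mollified local Weyl law (see \cite{DG} and \cite[Section 1]{LS}) gives
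$$
\sum_j\chi(r-\sigma_j)\|\Op(f)e_j\|^2=\bigl(c_*\|f\|_2^2+o(1)\bigr)r^{d-1},\qquad c_*>0,
$$
for every Schwartz function $\chi$ of integral one whose Fourier transform is supported near zero. The same holds for $-D$. Choose $\chi\ge0$ positive on $[-1,1]$. This yields the upper bounds. They show in turn that the terms with $|\sigma_j-r|\ge\ell/2$ contribute at most $(\frac12c_*\|f\|_2^2+o(1))r^{d-1}$ if $\ell$ is large, independently of $f$. The lower bound follows.

In a box the eigenfunctions are products of sines with wave vectors $\xi=(\pi k_j/l_j)_j$. As $\min_jk_j\to\infty$, the quantity $\|\Op(f)e_k\|^2$ differs by $o(1)$ from the mean of $|f(x,\xi/|\xi|)|^2$ over $x$. The indices with $\min_jk_j\le\sqrt r$ contribute $O(r^{d-3/2})$ to the squared norm in \eqref{weyl}. The remaining sum over a spherical shell is comparable to the corresponding integral once $\ell$ exceeds a fixed multiple of the diameter of a lattice cell.

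Finally, $\|KE[r,r+\ell)\|\to0$ for compact $K$. So \eqref{weyl} extends to continuous $f$ and to all choices of $\Op(f)$.
\end{proof}

The next lemma is standard for smooth damping (cf.\ \cite{Leb,Sj}). We include a proof that covers continuous coefficients.

\begin{lemma}\label{group}
$U(t)\equiv e^{itD}\Op(e^{-S_t})$ for all $t\in\bR$.
\end{lemma}

\begin{proof}
Put $V(s)=e^{-isD}Ve^{isD}$. The function $Z(t)=e^{-itD}U(t)$ satisfies $Z(t)=I+i\int_0^tV(s)Z(s)\,ds$, and so it is continuous in norm. The operator $Y=\int_{t_1}^{t_2}V(s)\,ds$ has a bounded commutator with $D$. From
$$
E[m,\infty)YE_-=\int_0^\infty e^{-sD}E[m,\infty)[D,Y]E_-e^{sD}\,ds,\qquad m>0,
$$
we see that the left-hand side has norm $O(1/m)$. Hence $E_+YE_-$ is compact, and similarly so is $E_-YE_+$.

The essential norm of a strong integral does not exceed the integral of the essential norms, as one sees by testing on weakly null sequences. Applying this on small subintervals and using Proposition~\ref{facts}(i),(ii), we get $Y\equiv i\Op(S_{t_2}-S_{t_1})$. Now approximate $Z$ by step functions. It follows that in the Calkin algebra $Z'(t)=-\Op(a\circ\phi_t)Z(t)$ and $Z(0)=I$. The unique solution is $\Op(e^{-S_t})$.
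\end{proof}

\section{Densities of operators commuting with the group}

From now on $r\ge1$ runs through a fixed sequence tending to $+\infty$, and $\Lim$ denotes the limit along a fixed free ultrafilter on this sequence. For a family of operators $A=(A_r)$ put
$$
[A]_p=\Lim r^{(1-d)/p}\|A_r\|_{\fS_p},\qquad[A]_\infty=\Lim\|A_r\|,\qquad\tau(A)=\Lim r^{1-d}\tr A_r .
$$
These seminorms obey H\"older's inequality, and $|\tau(AB)|\le[A]_2[B]_2$.

For a parameter $y\ge\max\{\ell,\,2\|V\|,\,8\|a\|_\infty+4\}$ define
\begin{gather*}
R_\pm=(L-r\mp iy)^{-1},\qquad R^0_\pm=(D-r\mp iy)^{-1},\qquad U_r(t)=e^{-itr}U(t),\\
g(z)=(1+z^2/y^2)^{-d},\qquad G=g(L-r)=(y^2R_+R_-)^d,\\
G^0=g(D-r),\qquad G'=(L-r)G,\qquad F_m=E[r-m\ell,r+m\ell).
\end{gather*}
We have $\|R_\pm\|\le2/y$ and $R_\pm=(I-R_\pm V)R^0_\pm$. Since $1+|s|\le(1+r)(1+|s-r|)$, the rank bound in Proposition~\ref{facts}(iii) gives, for $p>d$,
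\begin{equation}\label{schatten}
\|R^0_\pm\|_{\fS_p}+\|R_\pm\|_{\fS_p}=O\bigl(r^{(d-1)/p}\bigr),\qquad\lim_{m\to\infty}[R^0_\pm(I-F_m)]_p=0 .
\end{equation}
As $4d-4>d$, every product of at least $2d-2$ such resolvents has Hilbert--Schmidt norm $O(r^{(d-1)/2})$.

\begin{lemma}\label{local}
Let $Y=R^0_+Z$, where $[Z]_2$ and $[Z]_\infty$ are finite. Then
$$[\Op(f)Y]_2\le C_1y^{-1/2}[Z]_\infty\|f\|_2,\qquad f\in C(\Sigma),$$
with $C_1$ independent of $y$. In particular, $[KY]_2=0$ for compact $K$.
\end{lemma}

\begin{proof}
Splitting $F_m$ into windows of length $\ell$ and using \eqref{weyl}, we obtain
$$[\Op(f)R^0_+F_m]_2^2\le2C_0\|f\|_2^2\sum_{j\ge0}(j^2\ell^2+y^2)^{-1}\le C_1^2\|f\|_2^2/y .$$
Also $[\Op(f)R_+^0(I-F_m)Z]_2\le\|\Op(f)\|(m\ell)^{-1}[Z]_2$. Let $m\to\infty$.
\end{proof}

The lemma applies to $G$, $G'$, $G^0$ and their adjoints. We call $T=(T_r)$ a \emph{commuting family} if $\|T\|:=\sup_r\|T_r\|<\infty$ and every $T_r$ commutes with the group $U(t)$.

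\begin{proposition}\label{density}
For every commuting family $T$ there is a unique $\kappa[T]\in L^\infty(\Sigma,\mu)$ such that
$$\tau\bigl(\Op(f)GTG\bigr)=\int_\Sigma f\,\kappa[T]\,d\mu,\qquad f\in C(\Sigma).$$
It depends linearly on $T$, is invariant under the flow, and has the following properties, with $C$ depending only on $L$ and $y$.
\begin{itemize}
\item[(i)] For each $t\in\bR$, $\bigl|\kappa[U_r(t)T](\rho)\bigr|\le C\|T\|e^{-\beta_\rho(t)}$ almost everywhere. In particular, $\|\kappa[T]\|_\infty\le C\|T\|$.
\item[(ii)] If $GT=G'T'$ for a commuting family $T'$, then $\|\kappa[T]\|_\infty\le C\|T'\|$.
\item[(iii)] If $y$ is large enough, then $\Re\kappa[I]\ge1$ almost everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{local} the trace does not depend on the choice of $\Op(f)$. Fix $t$ and put $q=\exp(-S_t\circ\phi_{-t})$. Write $f=f_2f_1$, where $f_2=(|f|q)^{1/2}$ and $f_1$ is continuous and vanishes where $f$ does. Lemma~\ref{group} gives $\Op(f_1)U(t)\equiv e^{itD}\Op((f_1q)\circ\phi_t)$. Therefore
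\begin{align*}
\bigl|\tau(\Op(f)GU_r(t)TG)\bigr|&\le[\Op(f_1)U(t)G]_2\,\|T\|\,[G\Op(f_2)]_2\\
&\le C\|T\|\,\|f_1q\|_2\|f_2\|_2=C\|T\|\int|f|q\,d\mu .
\end{align*}
For $t=0$ this proves that $\kappa[T]$ exists. For general $t$ it gives $|\kappa[U_r(t)T]|\le C\|T\|q$. The same estimate with $t=0$ and with $G'T'$ in place of $GT$ proves (ii).

By Lemma~\ref{group}, $U(-s)\Op(f)U(s)\equiv\Op(f\circ\phi_s)$. As $GTG$ commutes with $U(s)$, the function $\kappa[T]$ is invariant. We may therefore replace $q$ by $q\circ\phi_s$ in the last bound. The infimum over rational $s$ yields (i).

To prove (iii) we track the dependence on $y$. Let $G_1$ and $G_1^0$ be the products $G$ and $G^0$ with one factor $yR_+$, respectively $yR^0_+$, removed. Then
$$(D-r-iy)(G-G^0)=y(G_1-G_1^0)-VG .$$
Since $\|yR_\pm\|\le2$ and $\|yR_\pm-yR_\pm^0\|\le2\|V\|/y$, the right-hand side is bounded uniformly in $y$ and $r$. The same holds with $G^*$ in place of $G$. For real $f$, Lemma~\ref{local} now gives
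$$[\Op(f)(G-G^0)]_2+[(G-G^0)\Op(f)]_2\le Cy^{-1/2}\|f\|_2,\qquad[\Op(f)G^0]_2\le Cy^{1/2}\|f\|_2,$$
with $C$ independent of $y$. On the other hand $g\ge2^{-d}$ on $[0,y]$, so \eqref{weyl} gives $[\Op(f)G^0]_2^2\ge c_1y\|f\|_2^2$ with $c_1>0$ independent of $y$. Choosing $\Op(f)$ self-adjoint, we conclude that
$$\Re\int f^2\kappa[I]\,d\mu=\Re\tau\bigl(\Op(f)G^2\Op(f)\bigr)\ge(c_1y-C)\|f\|_2^2 .\qedhere$$
\end{proof}

We now fix $y$ so that (iii) holds. Since $G(U_r(t)-U_r(s))=iG'\int_s^tU_r(\sigma)\,d\sigma$, property (ii) implies
\begin{equation}\label{lip}
\bigl\|\kappa[U_r(t)T]-\kappa[U_r(s)T]\bigr\|_\infty\le C\|T\|\,|t-s|\,e^{\|V\|\max\{|t|,|s|\}}.
\end{equation}

\section{Densities of the cut-off projections}

In this section we assume (H2) or (H3), and $r$ runs through the sequence on which the cut-offs are bounded. Under (H2) let $c=\int a\,d\mu$. Replacing $L$ by $L-ic$ changes neither the cut-offs nor $\omega_\rho$. So we assume from the outset that $c=0$; then $S_t/t\to0$ almost everywhere as $t\to\pm\infty$. Put $\alpha=\|a\|_\infty$. Let $h_*=0$ under (H2) and $h_*=-\sup_tS_t$ under (H3). This function is finite almost everywhere.

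\begin{lemma}\label{cobound}
There are real $h_n\in C^\infty(\Sigma)$ such that the functions $a_n=a-Xh_n$ satisfy $\|a_n\|_\infty\le2\alpha+1$ and $\|a_n\|_2\to0$. Under (H3) one can also ensure that $h_*-1\le h_n\le\alpha+1$.
\end{lemma}

\begin{proof}
The space $C^\infty(\Sigma)$ is dense in $C(\Sigma)$ and invariant under the flow, so it is a core for $X$. Hence it suffices to find $h_n$ with $h_n$ and $Xh_n$ continuous that satisfy the bounds without the terms $\pm1$.

Under (H2) take $h_n=-\int_0^n(1-s/n)\,a\circ\phi_s\,ds$. Then $a_n=S_n/n$.

Under (H3) put $w_n=\min_t\{2\alpha(|t|-n)_+-S_t\}$. The minimum is attained for $|t|\le2n$, so $w_n$ is continuous, and $w_n\le0$. We have
$$w_n\circ\phi_s-S_s=\min_t\{2\alpha(|t-s|-n)_+-S_t\}.$$
This function is at least $h_*$, differs from $w_n$ by at most $2\alpha|s|$, and tends to $h_*$ as $n\to\infty$. Take $h_n=\int_0^1(w_n\circ\phi_s-S_s)\,ds$. Then $h_*\le h_n\le\alpha$. Moreover, $a_n=w_n-(w_n\circ\phi_1-S_1)$ is bounded by $2\alpha$ and tends to zero almost everywhere.
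\end{proof}

Let $W_n=\exp\Op(h_n)$, with $\Op(h_n)$ as in \eqref{Op}. For a trigonometric polynomial $\psi(z)=\sum_jc_je^{it_jz}$, $t_j\in\bR$, we write $\psi(L-r)=\sum_jc_jU_r(t_j)$.

\begin{lemma}\label{conj}
For every such $\psi$,
$$\bigl[W_n\psi(L-r)GW_n^{-1}-\psi(D-r)G^0\bigr]_2\to0\quad\text{as } n\to\infty.$$
\end{lemma}

\begin{proof}
Write $W=W_n$ and $Y=\Op(h_n)$. The operators $W^{\pm1}$ preserve $\dom D$ and commute with $E_\pm$, and
$$WDW^{-1}-D=\int_0^1e^{sY}[Y,D]e^{-sY}ds\equiv-i\Op(Xh_n).$$
Thus $WLW^{-1}=D+\widetilde V$, where
$$\widetilde V=i\Op(a_n)+K+E_+\widetilde VE_-+E_-\widetilde VE_+,$$
$K$ is compact and $\|\Op(a_n)\|\le2(2\alpha+1)\le y/2$.

Fix a sign and put $R^0=R^0_\pm$, $\widetilde R=WR_\pm W^{-1}$. Then $\widetilde R-R^0=-\widetilde R\widetilde VR^0$. For fixed $n$ the norms of $KR^0$, $E_-R^0$ and $\widetilde RE_-=(I-\widetilde R\widetilde V)R^0E_-$ tend to zero as $r\to\infty$. Let $p=4d$. For any $f$, \eqref{weyl} gives
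\begin{equation}\label{Sp}
[\Op(f)R^0]_p\le y^{-1}\bigl(2mC_0\|\Op(f)\|^{p-2}\|f\|_2^2\bigr)^{1/p}+\|\Op(f)\|\,[R^0(I-F_m)]_p .
\end{equation}
With \eqref{schatten} this shows that $[KR^0]_p=0$. Hence only the first term of $\widetilde V$ contributes, and
$$[\widetilde R-R^0]_q\le[\widetilde R]_\infty[\Op(a_n)R^0]_q,\qquad q\in\{p,\infty\}.$$
For $q=\infty$ we get $[\widetilde R]_\infty\le2/y$ for all $n$. For $q=p$ we then get $[\widetilde R-R^0]_p\to0$ as $n\to\infty$, by \eqref{Sp} and \eqref{schatten}. H\"older's inequality yields $[WGW^{-1}-G^0]_2\to0$.

Next, $WU(t)W^{-1}\equiv e^{itD}\Op(e^{-\delta_n})$, where $\delta_n=\int_0^ta_n\circ\phi_s\,ds$. The functions $\delta_n$ are uniformly bounded and tend to zero in $L^2$. By Lemma~\ref{local},
$$
\bigl[WU_r(t)GW^{-1}-e^{it(D-r)}G^0\bigr]_2\le2\|e^{-\delta_n}\|_\infty[WGW^{-1}-G^0]_2+C\|e^{-\delta_n}-1\|_2\to0 .\qedhere
$$
\end{proof}

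We shall use two inequalities of Schur type. Let $A$ be a Hilbert--Schmidt operator with eigenvalues $z_j$. Lidskii's theorem applied to $A^2$ gives $\|A\|_{\fS_2}^2=\sum\Re z_j^2+2\|\Im A\|_{\fS_2}^2$. Together with Weyl's inequality $\sum|z_j|^2\le\|A\|^2_{\fS_2}$ (see \cite{GK} for both), this implies
\begin{equation}\label{schur}
\sum|\Im z_j|^2\le\|\Im A\|_{\fS_2}^2,\qquad\|A\|_{\fS_2}^2\le\sum|z_j|^2+2\|\Im A\|_{\fS_2}^2 .
\end{equation}

\begin{proposition}\label{halfline}
Let $T_r=P_r$ and $J=(-\infty,0]$, or $T_r=I-P_r$ and $J=[-1,\infty)$. Let $F\subset\Sigma$ be a set of positive measure on which $h_*$ is bounded. Then the function
\begin{equation}\label{kF}
k_F(t)=\frac1{\mu(F)}\int_F\kappa[U_r(t)T]\,d\mu
\end{equation}
has the form $\int_Je^{it\sigma}\,d\nu_F(\sigma)$ with a finite complex measure $\nu_F$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\lambda$ run through the eigenvalues of $L$ in $\ran T_r$, counted with algebraic multiplicity. A root subspace of $\psi(L-r)G$ for a non-zero eigenvalue is finite-dimensional and invariant under the group, so it is spanned by root vectors of $L$. Hence the non-zero eigenvalues of $\psi(L-r)G$ in $\ran T_r$ are the non-zero numbers $(\psi g)(\lambda-r)$. The same reasoning applies to $G'$ and $\psi(L-r)G^2$. Put
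$$\nu_r=r^{1-d}\sum_\lambda|g(\lambda-r)|^2\,\delta_{\lambda-r}.$$
By Weyl's inequality for $G$ and $G'$, the integrals $\int(1+|z|^2)\,d\nu_r$ are bounded. So $\nu_r$ converges weakly along the ultrafilter to a finite measure $\nu$. By the definition of a cut-off, $\nu$ is supported in $\{\Re z\in J,\ |\Im z|\le\|V\|\}$.

\textbf{Step 2.} Let $\psi$ be real on $\bR$, and put $A=W_n\psi(L-r)GW_n^{-1}$. By Lemma~\ref{conj}, $\eps_n:=[\Im A]_2\to0$. Let $\Pi$ be the orthogonal projection onto the subspace $W_n\ran T_r$, which is invariant under $A$. Applying \eqref{schur} to the restriction of $A$ to this subspace, we find
\begin{equation}\label{two}
\int\frac{|\Im(\psi g)|^2}{|g|^2}\,d\nu\le\eps_n^2,\qquad[A\Pi]_2^2\le\|\psi\|_{L^2(\nu)}^2+2\eps_n^2 .
\end{equation}
Let $n\to\infty$ in the first inequality, with $\psi=1,\ \cos z,\ \sin z$. Then $g$, $\cos z$ and $\sin z$ are real on the support of $\nu$. There $|e^{iz}|^2=\cos^2z+\sin^2z=1$, so $\nu$ is supported on $J$. (This is a form of the concentration theorem of \cite{Sj}.)

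\textbf{Step 3.} We claim that for all trigonometric polynomials $\psi$
\begin{equation}\label{claim}
\int_\Sigma e^{h_*}\bigl|\kappa[\psi(L-r)T]\bigr|\,d\mu\le C\|\psi\|_{L^2(\nu)} .
\end{equation}
Since $\nu$ is carried by $\bR$, it suffices to consider $\psi$ real on $\bR$.

Under (H2) the invariant function $\kappa[\psi(L-r)T]$ is constant. By Lidskii's theorem it equals $\tau(\psi(L-r)G^2T)=\int\psi\,d\nu$, and \eqref{claim} follows.

Under (H3) let $f\in C(\Sigma)$, $|f|\le1$. We have $W_n\psi(L-r)GT=A\Pi W_nT$, and $W_n$ is a choice of $\Op(e^{h_n})$. Therefore
$$
\Bigl|\int fe^{h_n}\kappa[\psi(L-r)T]\,d\mu\Bigr|=\bigl|\tau(\Op(f)A\Pi\,W_nGT)\bigr|\le2[A\Pi]_2[W_nG]_2\|T\| .
$$
By Lemma~\ref{local}, $[W_nG]_2\le C\|e^{h_n}\|_2\le Ce^{\alpha+1}$, uniformly in $n$. Take the supremum over $f$, use $h_n\ge h_*-1$ and \eqref{two}, and let $n\to\infty$. This proves \eqref{claim}.

\textbf{Step 4.} By \eqref{claim}, $|\sum_jc_jk_F(t_j)|\le C_F\|\sum_jc_je^{it_j\sigma}\|_{L^2(\nu)}$. The Riesz representation theorem gives $\nu_F$ as a measure with a density in $L^2(\nu)$.
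\end{proof}

\section{The proof of the main result}

\begin{lemma}\label{logint}
Let $C\ge1$, and let $\Phi\in H^\infty(\bC_+)$ have continuous boundary values with $|\Phi|\le C$, $|\Phi(0)|\ge1/C$ and $|\Phi(t)-\Phi(0)|\le C|t|$ for $-1\le t\le1$. Then
$$\int_\bR\log\frac C{|\Phi(t)|}\,\frac{dt}{1+t^2}\le C',$$
where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
By the Poisson formula, $|\Phi(i\delta)|\ge1/(2C)$ for some $\delta\in(0,1]$ depending only on $C$. Since $\log|\Phi(i\delta)|$ does not exceed the Poisson integral of $\log|\Phi|$,
$$\int_\bR\log\frac C{|\Phi(t)|}\,\frac{\delta\,dt}{\pi(\delta^2+t^2)}\le\log(2C^2).$$
The integrand is non-negative, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}]
Fix $\rho_0\in\Sigma$; all constants below are independent of $\rho_0$. Choose sets $F_j$ of positive measure that lie in balls shrinking to $\rho_0$. Under (H2) or (H3) choose them so that $h_*$ is bounded on each.

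Let $T$ be a commuting family, and define $k_{F_j}$ by \eqref{kF}. By \eqref{lip} a subsequence of these functions converges locally uniformly to a function $k=k^T$. We use the same subsequence for $T$ and $I-T$. The function $\rho\mapsto\beta_\rho(t)$ is lower semicontinuous. Hence Proposition~\ref{density} and \eqref{lip} give
\begin{gather}
|k(t)|\le C\|T\|e^{-\beta_{\rho_0}(t)}\quad(t\in\bR),\qquad|k(t)-k(0)|\le C\|T\||t|\quad(|t|\le1),\label{kb}\\
\Re\bigl(k^T(0)+k^{I-T}(0)\bigr)\ge1 .\label{sum}
\end{gather}

\textbf{(i)} Assume (H2) or (H3), with $c=0$ as in Section~5. By \eqref{sum}, $|k(0)|\ge1/2$ for one of the families $T=P_r$ and $T=I-P_r$. For almost every $\rho$ we have $\beta_\rho(t)\ge\lim_{m\to\infty}S_{mt}(\rho)/m=0$. So the functions $k_{F_j}$ are uniformly bounded on $\bR$.

By Proposition~\ref{halfline}, $k_{F_j}(-t)$ in the first case, and $e^{it}k_{F_j}(t)$ in the second, belongs to $H^\infty(\bC_+)$. This property is preserved under bounded pointwise limits. Thus Lemma~\ref{logint} applies to $\Phi(t)=k(-t)$ or $\Phi(t)=e^{it}k(t)$. With \eqref{kb} it yields
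$$\int_\bR\frac{\max\{\beta_{\rho_0}(t),0\}}{1+t^2}\,dt\le C'.$$
This implies \eqref{BD}.

\textbf{(ii)} Assume (H1), and let $r$ run through the positive integers. For $m>b$ let $T_r$ be the projection onto the sum of the blocks $\fH_j$ with $|s_j-r|\le m$ along the other blocks. Let $T'_r$ be zero on the former blocks and $(L-r)^{-1}$ on the latter. Then $G(I-T)=G'T'$ and $\|T'\|\le C/(m-b)$. By Proposition~\ref{density}(ii) we can fix $m$ so that $\|\kappa[I-T]\|_\infty\le1/2$. Then $|k^T(0)|\ge1/2$ by \eqref{sum}.

We have $\|(L-r)^nT_r\|\le C(m+b)^n$ for all $n$ and $r$. Expanding $U_r(t)T_r$ in powers of $t$, we see that the $k_{F_j}$ are entire and bounded by $Ce^{(m+b)|t|}$, $t\in\bC$. By Montel's theorem the same is true of $k=k^T$. Put
$$\Phi(t)=e^{2i(m+b)t}k(t)k(-t).$$
By \eqref{kb}, $|\Phi(t)|\le Ce^{-\omega_{\rho_0}(t)}\le C$ on $\bR$. The Phragm\'en--Lindel\"of principle shows that $\Phi\in H^\infty(\bC_+)$, and Lemma~\ref{logint} gives \eqref{BD}.
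\end{proof}

\begin{lemma}\label{unif}
If \eqref{BD} holds, then $S_t/t$ converges uniformly on $\Sigma$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The function $\omega_\rho$ is subadditive on $(0,\infty)$, and $\omega_\rho(t)\le2\|a\|_\infty t$. By \eqref{BD}, for $N>1$ and each $\rho$ there is $t_0\in[1,N]$ with $\omega_\rho(t_0)/t_0\le C/\log N$. Hence $\omega_\rho(t)/t\le C/\log N+2\|a\|_\infty N/t$, and so $\omega_\rho(t)/t\to0$ uniformly in $\rho$. Cutting $[0,s]$ into segments of length $t$ shows that every limit point of $S_s(\rho)/s$, $s\to\infty$, is within $\omega_\rho(t)/t$ of $S_t(\rho)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (iii).

Assume (iv), with $\theta=dh$. The operator \eqref{dirac} equals $e^{-h}(D+iv)e^h$, so it has a Riesz basis of eigenvectors. The operator \eqref{wave}, written as in Section~3, is an orthogonal sum of $2\times2$ matrices $\operatorname{diag}(\sigma,-\sigma)+O(1)$, where $\sigma$ runs through the eigenvalues of $\Lambda$. As $\sigma\to\infty$, their eigenvectors tend to the coordinate vectors. This gives (i), and (ii) follows from Remark~\ref{jordan}.

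It remains to deduce (iv) from (ii) or from (iii).

\textbf{Case (A).} The flow is ergodic \cite{Ano}, so (H1) or (H2) holds. By Theorem~\ref{dyn} and Lemma~\ref{unif}, $S_t/t$ has a continuous limit. By ergodicity this limit is a constant $c$. Hence $v-c+\theta$ integrates to zero over every closed geodesic. Reversing the orientation, we see that the same holds for $v-c$ and for $\theta$ separately.

We now use the theorem of N.S.~Dairbekov and V.A.~Sharafutdinov \cite{DS}: on a closed manifold with Anosov geodesic flow, a smooth function with zero integrals over all closed geodesics vanishes, and a smooth one-form with this property is exact. This gives (iv).

\textbf{Cases (B) and (C).} Expand $v=\sum_\xi\hat v_\xi e^{i\xi\cdot x}$ on the torus. We have $\sum|\hat v_\xi|^{2/3}<\infty$. In case (B) this is clear. In case (C), two integrations by parts in each variable give $|\hat v_\xi|\le C\prod_j(1+|\xi_j|)^{-2}$.

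The integrals of $|\xi\cdot\eta|^{-2/3}$ over the sphere $|\eta|=1$ are bounded uniformly over the lattice points $\xi\ne0$. So for almost every $\eta$ the series $\sum_{\xi\ne0}(|\hat v_\xi|/|\xi\cdot\eta|)^{2/3}$ converges, and then
$$\sup_{x,t}|S_t(x,\eta)-\hat v_0t|\le2\sum_{\xi\ne0}\frac{|\hat v_\xi|}{|\xi\cdot\eta|}<\infty .$$
Thus (H1) or (H3) holds. By Theorem~\ref{dyn} and Lemma~\ref{unif}, $S_t/t\to\hat v_0$ uniformly on $\Sigma$.

Given $\xi\ne0$, choose a unit vector $\eta\perp\xi$, which is possible because $d\ge2$. The Fourier coefficient of $x\mapsto S_t(x,\eta)/t$ at $\xi$ equals $\hat v_\xi$ for every $t$. Hence $\hat v_\xi=0$, and $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
\textbf{(i)} This follows from the equivalence of (iii) and (iv) and the Banach--Steinhaus theorem.

\textbf{(ii)} Sufficiency is clear. Let $f_n=(I+K)e_n$ be a Bari basis of root vectors, where $\{e_n\}$ is an orthonormal basis and $K\in\fS_2$. By Theorem~\ref{main}, $v$ is a constant $c$ and $L-ic$ is similar to $D$. So the $f_n$ are eigenvectors of $L-ic$ with real eigenvalues, and $e^{ct}U(t)$ is unitary modulo compact operators. By Lemma~\ref{group} the operator $\Op(e^{2(ct-S_t)}-1)$ is compact, and \eqref{weyl} gives $S_t=ct$ for all $t$. Hence $a=c$, that is, $\theta=0$.
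\end{proof}

\section{Application to manifolds all of whose geodesics are closed}

For smooth damping on Zoll manifolds, the clustering of eigenvalues and cluster expansions were obtained in \cite{Hit}. The argument for part (i) below is a Floquet decomposition, and it needs only the continuity of $v$.

\begin{proof}[Proof of Theorem~\ref{zoll}]
\textbf{(i)} By Wadsley's theorem \cite{Bes} the geodesics have a common period $t_0$. Then $e^{it_0\Lambda}$ is a pseudodifferential operator whose principal symbol is a fourth root of unity (see \cite[Section 3]{DG} and \cite{CdV}). For $p=4t_0$ we therefore have $e^{ipD}\equiv I$, and Lemma~\ref{group} gives $U(p)\equiv\Op(e^{-S_p})$.

So the essential spectrum of the invertible operator $U(p)$ lies in a compact subinterval of $(0,\infty)$, and its spectrum outside this interval is at most countable. Choose $\vartheta\in(0,2\pi)$ such that the ray $e^{i\vartheta}[0,\infty)$ misses the spectrum. Put $B=(ip)^{-1}\log U(p)$, taking the argument in $(\vartheta-2\pi,\vartheta)$. This operator is bounded and commutes with the group.

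The group $U(t)e^{-itB}=e^{it(L-B)}$ is $p$-periodic. It becomes unitary when the inner product is averaged over a period. In this equivalent inner product $\fH$ is the orthogonal sum of the subspaces
$$\fH_j=\ker(L-B-2\pi j/p),\qquad j\in\mathbb Z.$$
They are invariant under $B$ and $L$, and $(L-2\pi j/p)|_{\fH_j}=B|_{\fH_j}$ is bounded uniformly in $j$. As $L$ has compact resolvent, $\dim\fH_j<\infty$. The eigenvalues of $L$ in $\fH_j$ lie in the strip $\vartheta-2\pi<p\Re\lambda-2\pi j<\vartheta$. These strips are disjoint, so $\fH_j$ is the sum of the root subspaces over the $j$th strip.

\textbf{(ii)} Let $x(t)$ be a non-closed geodesic and $\rho=(x(0),\dot x(0))$. The functional
$$\mathcal N(v)=\int_0^\infty\frac{\omega_\rho(t)}{1+t^2}\,dt$$
is a lower semicontinuous seminorm on $C(M;\bR)$ with values in $[0,\infty]$. By Theorem~\ref{dyn} it is finite whenever $L$ has a Riesz basis with bounded blocks. Suppose that it is finite on a non-meagre set. Then one of the closed convex symmetric sets $\{\mathcal N\le m\}$ has an interior point, and so $\mathcal N(v)\le C\|v\|_\infty$ for all $v$. We show that this is false.

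Let $x(s)=x(t)$ with $s\ne t$. Then $\dot x(s)\ne\dot x(t)$, because the geodesic is not closed. Also $\dot x(s)\ne-\dot x(t)$, since otherwise the velocity would vanish at $(s+t)/2$. So such pairs $(s,t)$ are isolated, and the arcs $x([0,N])$ and $x([-N,0])$ have only finitely many common points. The images of Lebesgue measure on these two arcs are therefore mutually singular. Hence there is a continuous $v$ with $|v|\le1$ and
$$\int_0^Nv(x(t))\,dt-\int_{-N}^0v(x(t))\,dt\ge2N-1 .$$
For $0\le t\le N$ this forces $\omega_\rho(t)\ge S_t(\rho)-S_t(\phi_{-t}\rho)\ge2t-1$. Thus $\mathcal N(v)\ge2\log N-\pi/2$, and $N$ is arbitrary.
\end{proof}

\end{document}
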